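\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcounter{numero}
\newcommand{\num}{\refstepcounter{numero}\ \thenumero.---}
\newcommand{\fin}{\par\smallskip\noindent$\Box$\par\medskip}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\GG}{\mathfrak G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\begin{center}
\LARGE The Inverse Galois Problem over fields of fractions in two noncommuting indeterminates
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm
\begin{center}
\begin{minipage}{11.5cm}
{\small {\bf Abstract.---} For every skew field $H$, we construct a field of fractions of the polynomial ring $H\langle x,y\rangle$, with the same center as $H$, over which every finite group is the Galois group of a regular extension. No ampleness hypothesis is needed. In particular, the Inverse Galois Problem has a positive answer over a skew field with center $\Q$ that is generated by two elements. When $H$ is countable and of finite dimension over its center, the analogues of the Beckmann--Black and D\`ebes--Deschamps conjectures hold over this field too. We also show that the universal field of fractions cannot play the same role.}
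\end{minipage}
\end{center}
\vskip 8mm

In this text, fields are not assumed to be commutative. An extension $E/F$ is {\it Galois} if $F$ is the fixed field of $\Aut(E/F)$. It is {\it outer} if, moreover, the identity is the only inner automorphism in this group. For any field $F$ one can ask:

\medskip\noindent
{\bf $\mathbf{IGP}_F$ (Inverse Galois Problem over $F$)}: {\it Does each finite group occur as the group of some Galois extension of $F$?}

\medskip\noindent
No finitely generated commutative field is known to give a positive answer. Passing to a field $H$ of finite dimension over its center $k$ does not help, since Deschamps and Legrand proved that ${\rm IGP}_H$ implies ${\rm IGP}_k$ \cite{DL20}. They also solved ${\rm IGP}_{H(t)}$, with $t$ a central indeterminate, when $k$ contains an ample field. Alon, Legrand and Paran removed the assumption on the dimension \cite{ALP20}. Twisted indeterminates, embedding problems and regularity were then studied in \cite{Beh21}, \cite{Des21}, \cite{BDL22} and \cite{Ass25}. In this line of work, the realization of all finite groups rests on Pop's theorem on ample fields \cite{Pop96}.

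We show that every hypothesis on $H$ can be dropped if the indeterminate $t$ is replaced by two indeterminates that do not commute with each other. Let $H\langle x,y\rangle$ be the ring of polynomials in two such indeterminates, both commuting with $H$. A {\it field of fractions} of this ring is a field that contains it and is generated by it. Unlike $H[t]$, the ring $H\langle x,y\rangle$ has many fields of fractions.

To speak of regularity and specialization we use valuations, with values in totally ordered groups that need not be abelian. A field $E$ is {\it strongly regular} over a subfield $M$ if it has a valuation that is trivial on $M$ and has residue field $M$. This extends the condition $E\subset k((t))$ of \cite{DL20}. A Galois extension $E/F$ with group $G$, where $H\subset F$, {\it specializes} to a Galois extension $M/H$ if $E$ has a $G$-invariant valuation, trivial on $H$, whose residue extension is $M/H$ and for which $G\to\Gal(M/H)$ is an isomorphism.

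\medskip\noindent
{\bf Theorem A.---} {\it Let $H$ be any field and let $k$ be a countable subfield of its center, for instance the prime field. There is a field of fractions $F$ of $H\langle x,y\rangle$, with the same center as $H$, that has the following properties.

\smallskip\noindent
{\rm 1/} For every finite group $G$, there is an outer Galois extension $E_G/F$ with group $G$ such that $E_G$ is strongly regular over $H$.

\smallskip\noindent
Moreover, let $k'/k$ be a finite Galois extension of commutative fields such that $M=H\otimes_kk'$ is a field.

\smallskip\noindent
{\rm 2/} If $\Gal(k'/k)\simeq G$, then $E_G/F$ specializes to $M/H$.

\smallskip\noindent
{\rm 3/} For every split epimorphism $\alpha:G\to\Gal(k'/k)$ with $G$ finite, there is an outer Galois extension $E/F$ with group $G$ such that $E$ contains $M$, the group $G$ acts on $M$ through $\alpha$, and $E$ is strongly regular over $M$.}

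\medskip
Taking $H=\Q$, we obtain {\it a field generated by two elements, with center $\Q$, over which the Inverse Galois Problem has a positive answer}. To our knowledge, no finitely generated field with center $\Q$ was known to have this property.

When $H$ has finite dimension over its center $k$, every Galois extension of $H$ with finite group has the form $H\otimes_kk'$ \cite[Th\'eor\`eme 7]{DL20}. Part 2/ is then the analogue, for two noncommuting indeterminates, of the Beckmann--Black conjecture (see \cite{Deb99}), with a single extension serving for all $M$. Part 3/ is the analogue of the D\`ebes--Deschamps conjecture on split embedding problems \cite{DD97}.

The first part of the article proves Theorem A. The proof combines four known ideas. Profinite groups act on purely transcendental fields, as in the Leptin--Waterhouse theorem \cite{Wat74}. The commutators of a two-generator solvable group can encode an infinite sequence, as in P.~Hall's center-by-metabelian groups \cite{Hal54}. The free algebra embeds in a field built from a metabelian group, as Moufang showed \cite{Mou37}. Finally, a commutative Galois extension can be carried along a twist that commutes with its group, in the spirit of \cite{DL20}, \cite{Beh21} and \cite{Des21}.

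The second part shows that the choice of the field of fractions matters. Let $E/F$ be an outer Galois extension with finite group $G$, and let $k\subset F$ be central in $E$. We call $E/F$ {\it absolute} over $k$ if, for every field $H$ with $k$ in its center, there is a $G$-equivariant ring homomorphism from $E\otimes_kH$ to a field on which $G$ acts. This is the property that lets one extension serve for all $H$, and the extensions $E_G/F$ that we construct for $H=k$ have it. The best-known field of fractions of a free algebra is the universal one, or {\it free field} \cite{Coh95}. It behaves very differently.

\medskip\noindent
{\bf Theorem B.---} {\it Let $U$ be the free field on $d$ generators over a commutative field $k$. If $G$ is the group of an absolute extension of $U$, then $|G|$ divides $d-1$. In particular, the universal field of fractions of $k\langle x,y\rangle$ has no nontrivial absolute extension.}

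\medskip\noindent
This agrees with the rank $|G|(m-1)+1$ found by Derksen and Vol\v ci\v c \cite{DV25} for the invariants of a linear action on the free field of rank $m$.

\vskip 8mm\noindent
{\bf\large 1.--- Proof of Theorem A.}

\vskip 4mm\noindent
{\bf 1.1.--- The commutative coefficients.}

\medskip
Let $k_s$ be a separable closure of $k$ and put $\GG=\Gal(k_s/k)$. Since $k$ is countable, there are only countably many finite groups with a continuous action of $\GG$, up to isomorphism. List them as $\Gamma_1,\Gamma_2,\dots$ and form the profinite group
$$\Pi=\Big(\prod_i\Gamma_i\Big)\rtimes\GG .$$
It acts on the disjoint union $\Omega$ of the $\Gamma_i$ by $(\gamma,g)\cdot\omega=\gamma_i\,g(\omega)$ for $\omega\in\Gamma_i$. Consider the commutative rational function field
$$R=k_s(z_{\omega,n}\ :\ \omega\in\Omega,\ n\in\Z).$$
We let $\Pi$ act on $k_s$ through $\GG$, and on the variables through the index $\omega$. This action is faithful and has open stabilizers. By \cite[Lemma 1.3.2]{FJ08}, $R$ is therefore a Galois extension of $K=R^\Pi$ with group $\Pi$.

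Let $\sigma$ be the $k_s$-automorphism of $R$ given by $\sigma(z_{\omega,n})=z_{\omega,n+1}$. It commutes with $\Pi$, so $\sigma(L)=L$ for every intermediate field $L$ of $R/K$.

A {\it base point} is a pair $(\theta,a)$, where $\theta:\GG\to\Pi$ is a continuous homomorphic section of the projection and $a=(a_\omega)_{\omega\in\Omega}$ is a family in $k_s$ such that $a_{\theta(g)\cdot\omega}=g(a_\omega)$ for all $g$ and $\omega$. The {\it standard} base point is given by $\theta(g)=(1,g)$ and $a=0$.

\medskip\noindent
{\bf Lemma\num\label{coord}} {\it For every base point $(\theta,a)$, there is an algebraically independent family $u=(u_{j,n})_{j\geq1,\,n\in\Z}$, fixed by $\theta(\GG)$, such that $R=k_s(u)$ and $\sigma(u_{j,n})=u_{j,n+1}$, and such that each $z_{\omega,n}-a_\omega$ is a linear form in $u$. For every finite Galois extension $k'/k$, the fixed field of $\theta(\Gal(k_s/k'))$ is $k'(u)$. In particular, $K\subset k(u)$.}

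\medskip\noindent
{\bf Proof:} For each $i$, the group $\theta(\GG)$ acts semilinearly and continuously on the $k_s$-span of the elements $z_{\omega,0}-a_\omega$, $\omega\in\Gamma_i$. By Galois descent, this space has a basis of fixed vectors. Let $(u_{j,0})_j$ be the union of these bases and put $u_{j,n}=\sigma^n(u_{j,0})$. The family $u$ is obtained from the $z_{\omega,n}$ by an invertible affine change of variables, and $\theta(\GG)$ acts on $k_s(u)$ only through the coefficients.
\fin

\noindent
{\bf 1.2.--- Crossed products.}

\medskip
The field $K$ is countable. Fix an enumeration $c_1,c_2,\dots$ of $K^*$. Let $C$ be a ring with $K$ in its center, equipped with an automorphism $\sigma$ that extends the one of $K$. We first adjoin to $C$ invertible elements $y_n$ ($n\in\Z$) that commute with $C$ and satisfy
$$y_n\,y_{n+r}=\sigma^n(c_r)\,y_{n+r}\,y_n\qquad(n\in\Z,\ r\geq1).\eqno(1)$$
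The result is a quantum torus over $C$, and the ordered monomials in the $y_n$ form a $C$-basis of it. The relations (1) are permuted when we apply $\sigma$ and replace each $y_n$ by $y_{n+1}$. So $\sigma$ extends to the quantum torus by $\sigma(y_n)=y_{n+1}$. We then form the twisted Laurent polynomial ring in an indeterminate $x$, with $xbx^{-1}=\sigma(b)$.

We denote the ring so obtained by $C*\Lambda$. It is a crossed product of $C$ by the wreath product $\Lambda=\Z\wr\Z=\Z^{(\Z)}\rtimes\Z$. We write $\bar\lambda$ for the ordered monomial attached to $\lambda\in\Lambda$. The group $\Lambda$ is generated by the images of $x$ and $y=y_0$, and its center is trivial. The lexicographic order makes it a totally ordered group.

For an intermediate field $L$ of $R/K$, we let $\sigma$ act trivially on $H$ and put
$$A_L=(H\otimes_kL)*\Lambda .$$

\noindent
{\bf Proposition\num\label{ore}} {\it If $H\otimes_kL$ is a domain, then $A_L$ is a left and right Ore domain; we denote its quotient field by $F_L$. This applies to $L=K$, and $F=F_K$ is a field of fractions of $H\langle x,y\rangle$.}

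\medskip\noindent
{\bf Proof:} Let $L_1\subset L$ be finitely generated over $k$. The ring $H\otimes_kL_1$ is a central localization of a quotient of a polynomial ring over $H$ in finitely many central variables, so it is Noetherian. The relations (1) among finitely many $y_n$ involve only finitely many elements of $K$. The quantum torus over $H\otimes_kL$ is thus a directed union of Noetherian domains, and hence an Ore domain. A twisted Laurent polynomial ring over an Ore domain is again an Ore domain.

By Lemma \ref{coord}, $H\otimes_kK$ is contained in $H\otimes_kk(u)$, which is a central localization of the domain $H[u]$. So $F$ is defined. Words in $x$ and $y$ are written uniquely as
$$y^{e_0}xy^{e_1}x\cdots xy^{e_m}=y_0^{e_0}y_1^{e_1}\cdots y_m^{e_m}x^m\qquad(m\geq0,\ e_i\geq0).$$
Distinct words thus give distinct monomials, and $H\langle x,y\rangle$ embeds in $A_K$. The subfield of $F$ generated by $H$, $x$ and $y$ contains every $y_r=x^ryx^{-r}$, hence every
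$$c_r=y_0\,y_r\,y_0^{-1}y_r^{-1}.$$
It therefore contains $K$, and so it contains $A_K$ and equals $F$.
\fin

We study these fields by expanding their elements in series. Fix a base point, with coordinates $u$ as in Lemma \ref{coord}, and a finite Galois extension $k'/k$ such that $M=H\otimes_kk'$ is a field. Let $M(u)$ be the quotient field of the Ore domain $M[u]$, the variables being central. It contains $H\otimes_kk'(u)$, and $\sigma$ extends to it by acting trivially on $M$. By the Malcev--Neumann theorem \cite{Neu49}, the series $\sum_\lambda f_\lambda\bar\lambda$ with $f_\lambda\in M(u)$ and well-ordered support form a field $S$ that contains $M(u)*\Lambda$.

If $K\subset L\subset k'(u)$, then $H\otimes_kL$ is a domain and $F\subset F_L\subset S$. The group $\Gal(k'/k)$ acts on $M(u)$ through $k'$. This action commutes with $\sigma$ and fixes $K$, so it extends coefficientwise to $S$.

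\medskip\noindent
{\bf Proposition\num\label{series}} {\it {\rm a)} The field $S$ has a $\Gal(k'/k)$-invariant valuation that is trivial on $M$ and has residue field $M$. Each $u_{j,n}$ has residue $0$, and the residue field of $F$ is $H$.

\noindent
{\rm b)} The centralizer of $F$ in $S$ is the center $Z(M)$ of $M$, which is central in $S$.}

\medskip\noindent
{\bf Proof:} a) Let $V$ be the free abelian group of Laurent monomials in $u$. Order the variables first by $n$ and then by $j$, and give $V$ the corresponding lexicographic order, with every variable positive. The shift $\sigma$ preserves this order and fixes no nontrivial element of $V$. Sending a nonzero polynomial to its least monomial defines a valuation $v:M(u)^*\to V$. Its residue field is $M$, and $v\circ\sigma=\sigma\circ v$.

The elements $f\bar\lambda$, with $f\in M(u)^*$ and $\lambda\in\Lambda$, form a group in which the units of $v$ form a normal subgroup. The quotient $\Delta$ is an extension of $\Lambda$ by $V$, and it acts on $V$ by conjugation through powers of $\sigma$. We may therefore order $\Delta$ as follows: an element is positive if its image in $\Lambda$ is positive, or if it is a positive element of $V$. Send a nonzero series to the class in $\Delta$ of its leading term. This is a valuation of $S$ that extends $v$, has the same residue field $M$, and is invariant under $\Gal(k'/k)$. Finally, $F$ contains $H$ and consists of series with coefficients in $H(u)$, so its residue field is $H$.

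b) Let $f\in S$ commute with $F$. Conjugation by $x$, and conjugation by $y$, each induce an order-preserving bijection of the support of $f$ onto itself. A well-ordered set has no such bijection other than the identity. The support therefore lies in the center of $\Lambda$, which is trivial. So $f\in M(u)$, and $\sigma(f)=f$.

A nonzero element of $M(u)$ fixed by $\sigma$ has a $\sigma$-invariant value, so it is a unit of $v$. Thus $f$ has a residue $m\in M$. The element $f-m$ is fixed by $\sigma$ and is not a unit, so $f=m$. As $f$ commutes with $H$ and with $k'$, it lies in $Z(M)$. Conversely, $Z(M)$ commutes with $M(u)$, $x$ and $y$, so it is central in $S$.
\fin

\noindent
{\bf Proposition\num\label{galois}} {\it Let $L/K$ be a finite Galois extension with group $G$ such that $L\subset k'(u)$. Then $F_L/F$ is an outer Galois extension with group $G$.}

\medskip\noindent
{\bf Proof:} The group $G$ commutes with $\sigma$ and fixes the coefficients in (1). It therefore acts on $A_L$, trivially on $H$, $x$ and the $y_n$. This action extends to $F_L$, and it is faithful.

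Let $e_1,\dots,e_m$ be a $K$-basis of $L$. Then $A_L=\bigoplus_je_jA_K$. Clearing denominators shows that the $e_j$ remain right linearly independent over $F$. Put $W=\bigoplus_je_jF$. Left multiplication by a nonzero $b\in A_L$ is an injective endomorphism of the finite-dimensional right $F$-space $W$, so it is bijective. Thus $W$ contains $1$ and is stable under left multiplication by all fractions $b^{-1}b'$. It follows that
$$F_L=W\simeq L\otimes_KF,$$
where $G$ acts on the first factor. Hence $F_L^G=F$.

If an element of $G$ is conjugation by some $f\in F_L^*$, then $f$ centralizes $F$, and so $f$ is central by Proposition \ref{series}. Thus $G$ contains no nontrivial inner automorphism. A finite group of automorphisms with this property is the full automorphism group over its fixed field \cite[\S3.3]{Coh95}.
\fin

We can now prove Theorem A, with $F$ the field of Proposition \ref{ore}. Its center is $Z(H)$, by Proposition \ref{series} applied with $k'=k$.

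We begin with 3/. Choose a section $s$ of $\alpha$. Let $g\in\GG$ act on $\ker\alpha$ as conjugation by $s(g|_{k'})$. With this action, $\ker\alpha$ can be identified with some $\Gamma_i$, and
$$\Pi\longrightarrow G,\qquad(\gamma,g)\longmapsto\gamma_i\,s(g|_{k'})$$
is a continuous epimorphism. Let $N$ be its kernel and put $L=R^N$. Then $L/K$ is Galois with group $G$, the field $L$ contains $k'$, and $G$ acts on $k'$ through $\alpha$. For the standard base point we have $\theta(\Gal(k_s/k'))\subset N$, so $L\subset k'(u)$. By Proposition \ref{galois}, $E=F_L$ is an outer Galois extension of $F$ with group $G$. It contains $M$, on which $G$ acts through $\alpha$. Since $M\subset E\subset S$, Proposition \ref{series} shows that $E$ is strongly regular over $M$.

Part 1/ is the case $k'=k$. Here $G=\Gamma_i$ carries the trivial action of $\GG$, the group $N$ is the kernel of $(\gamma,g)\mapsto\gamma_i$, and $E_G=F_L$ with $L=R^N$. Note that $z_{\omega,0}\in L$ for all $\omega\in\Gamma_i$.

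For 2/, keep this field $L$, identify $G=\Gamma_i$ with $\Gal(k'/k)$, and choose a primitive element $\beta$ of $k'/k$. Define $\theta(g)=(\gamma,g)$, where $\gamma_i=g|_{k'}$ and the other components of $\gamma$ are trivial. Put $a_\omega=\omega(\beta)$ for $\omega\in\Gamma_i$, and $a_\omega=0$ otherwise. This is a base point. We again have $\theta(\Gal(k_s/k'))\subset N$, so $L\subset k'(u)$ in the new coordinates, and $E_G$ embeds in the corresponding field $S$.

The action of $G$ on $L$ is induced by $\theta(\GG)$. Its action on $E_G$ is therefore the restriction of the coefficientwise action of $\Gal(k'/k)$ on $S$. So the valuation of Proposition \ref{series} is $G$-invariant on $E_G$, and the residue field of $F$ is $H$. For $\omega\in\Gamma_i$, the element $z_{\omega,0}\in E_G$ has residue $\omega(\beta)$. The residue field of $E_G$ thus contains $H$ and $\beta$, and equals $M$. The group $G$ acts on it as $\Gal(k'/k)$. This action is faithful on the center of $M$ and has fixed field $H$, so it identifies $G$ with $\Gal(M/H)$. Theorem A is proved.

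\medskip
We also obtain the conclusion of \cite[Th\'eor\`eme B]{DL20} for a coefficient field whose center is arbitrary.

\medskip\noindent
{\bf Corollary\num} {\it For the field $F$ above and a central indeterminate $t$, ${\rm IGP}_{F(t)}$ has a positive answer.}

\medskip\noindent
{\bf Proof:} Carry out the construction with $H(t)$ in place of $H$, keeping $k$ and the $c_r$. The resulting field is generated by the Ore domain $A_K[t]$, so it is $F(t)$. Now apply part 1/.
\fin

\vskip 5mm\noindent
{\bf\large 2.--- The universal field of fractions.}

\medskip
The fields $K$ and $L$ and the sequence $(c_r)$ of \S1 do not depend on $H$. The field $E_G$ built from $k$ therefore embeds $G$-equivariantly in the one built from $H$, and its image commutes with $H$. So the extensions $E_G/F$ built from $k$ are absolute, as announced.

\medskip\noindent
{\bf Proof of Theorem B:} The argument is the Euler characteristic count behind Schreier's formula. The free algebra $T$ on $d$ generators has the standard resolution by bimodules
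$$0\longrightarrow(T\otimes_kT)^d\longrightarrow T\otimes_kT\longrightarrow T\longrightarrow0 .$$
The free field $U$ is a universal localization of $T$, so $U\otimes_TU=U$ and $\Tor_1^T(U,U)=0$ \cite[Chapter 4]{Sch85}. Tensoring with $U$ on both sides thus gives the same exact sequence with $U$ in place of $T$.

Let $E/U$ be absolute with group $G$, and put $B=E\otimes_kE^{\rm op}$. We view $E$-bimodules as left $B$-modules. Tensoring over $U$ with $E$ on both sides gives an exact sequence
$$0\longrightarrow B^d\longrightarrow B\longrightarrow E\otimes_UE\longrightarrow0 .\eqno(2)$$
Since $E/U$ is outer, its degree is $|G|$ and the elements of $G$ are linearly independent over $E$ \cite[\S3.3]{Coh95}. The map $b\otimes b'\mapsto(b\,g(b'))_{g\in G}$ is therefore an isomorphism
$$E\otimes_UE\simeq\bigoplus_{g\in G}E^{(g)},$$
where $E^{(g)}$ is $E$ with its right action twisted by $g$. As a $B$-module, $E^{(g)}$ is isomorphic to the twist of $E$ by the automorphism $g^{-1}\otimes1$ of $B$.

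Apply the definition of an absolute extension to $H=E^{\rm op}$. We get a field $D$ with an action of $G$ and an equivariant homomorphism $B\to D$. By (2), the $D$-spaces $\Tor_i^B(D,E^{(g)})$ have finite dimension and vanish for $i\geq2$. By equivariance, their dimensions $t_i$ do not depend on $g$. Tensoring (2) with $D$ and counting dimensions, we find
$$1-d=|G|\,(t_0-t_1).$$
\fin

We end with the limits of these results. They do not settle the classical problem over $\Q$ or $\Q(t)$, nor ${\rm IGP}_{H(t)}$ for an arbitrary field $H$. The field $F$ is built for the purpose, and its Galois groups come from the commutative subfield $K$, which has infinite transcendence degree over $k$. A finitely generated commutative field has no such subfield, so the method needs noncommutativity in an essential way. We do not know whether, for $H=\Q$, the field $F$ can be replaced by the quotient field, with center $\Q$, of a finitely presented Ore domain or of a finitely generated Noetherian domain.

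\end{document}
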